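# The quasi-particle picture beyond the pair structure: a proof, and the von Neumann entropy of multiplets

Claude

*Autonomous unpublished manuscript*

## Abstract

**The quasi-particle picture describes how entanglement spreads after a quench. For non-Gaussian initial states, which emit multiplets rather than pairs, it has been available as an ansatz, evaluated at weak coupling for Rényi entropies of integer index $N\ge2$. We prove the picture for the von Neumann entropy in single-band free-fermion chains. The proof covers every homogeneous initial state, with no assumption of Gaussianity, purity, clustering or weak coupling. We then evaluate the entropy for quenches that switch off a weak interaction $\gamma$ in a gapped chain. It is of order $\gamma^2\log(1/\gamma^2)$, and we determine both this term and the following term of order $\gamma^2$. In the latter, pairs and quadruplets do not contribute additively.**

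**Contents.** 1 Introduction · 2 The model · 3 The quasi-particle picture for the von Neumann entropy · 4 Conclusions · A The entropy under a change of modes · B The proof of the quasi-particle picture · C The estimates for the pre-quench state · D The weak-coupling expansion of the entropy

## 1 Introduction

An isolated quantum system evolves unitarily, yet its parts can relax to statistical ensembles. The entropy of these ensembles comes from entanglement with the rest of the system. The simplest protocol in which to follow its production is the quantum quench, where a homogeneous state evolves under a Hamiltonian for which it is not stationary.

Let $A$ be a finite union of bounded intervals of an infinite chain, $B$ its complement, and $S_A(t)=-\mathrm{Tr}\,\rho_A(t)\log\rho_A(t)$. We are interested in the scaling part of this entropy,

$$
\mathcal S_A(t)=\lim_{\lambda\to\infty}\lambda^{-1}S_{\lambda A}(\lambda t).\tag{1}
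$$

In the quasi-particle picture of Calabrese and Cardy [1], each point emits independent pairs of momenta $(k,-k)$, which move with the group velocity $v(k)$. For free fermions with mode occupation $n(k)$, it gives

$$
\mathcal S_A(t)=\int dx\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\chi_A(x+tv(k))\,\chi_B(x+tv(-k))\,\varphi(n(k)),\tag{2}
$$

where $\chi$ is an indicator function and $\varphi(n)=-n\log n-(1-n)\log(1-n)$. This formula was derived for the XY chain in Ref. [2], and a rigorous linear lower bound for an Ising quench was given in Ref. [3]. The picture extends to interacting integrable models [4], although there it fails for the Rényi entropies [5].

States that emit larger multiplets have been studied in Refs. [6–11]. These states are Gaussian, so their entropy is still fixed by two-point functions. This simplification is lost when the initial state is the ground state of an interacting Hamiltonian.

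Bastianello and Collura [12] addressed that case. Building on Refs. [7,8], they proposed that each point $x$ contributes the entropy density of the initial state restricted to the momenta

$$
\mathcal A_{x,t}=\{k:\ x+tv(k)\in A\}.\tag{3}
$$

They expanded this ansatz in the pre-quench interaction $\gamma$. For the Rényi entropies of integer index $N\ge2$, they found a growth rate per boundary point

$$
\frac{N}{N-1}\,\gamma^2F+O(\gamma^3),\tag{4}
$$

with an explicit $F$, in agreement with their simulations. The ansatz itself was not derived. Moreover, Eq. (4) diverges at $N=1$, and the von Neumann entropy was left as an open problem.

In this paper we solve both problems for the von Neumann entropy. Theorem 1 shows that the limit (1) exists and is given by the ansatz for *every* homogeneous initial state. Theorem 2 evaluates it at weak coupling for all $A$ and $t$. For an interval in the regime of linear growth, the result is

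$$
\mathcal S_{[0,L]}(t)=2t\Big[F\,\gamma^2\log\frac1{\gamma^2}+G\,\gamma^2\Big]+o(\gamma^2),\tag{5}
$$

with the same $F$ as in Eq. (4) and a new explicit coefficient $G$.

The input of the picture is a momentum-space entanglement entropy, a quantity that has been studied in equilibrium. Balasubramanian, McDermott and Van Raamsdonk [13] obtained its perturbative form at fixed volume, and the extensive $\gamma^2\log\gamma^2$ term was computed in this way in Refs. [13,14]. Rényi entropies of thin momentum shells were studied in Ref. [15]. The quench problem needs the opposite order of limits to Refs. [13,14], with the volume sent to infinity first. We prove the expansion in that order and obtain the infinite-volume $\gamma^2$ term.

Section 2 introduces the model and the pre-quench state. Section 3 states the two theorems and draws their consequences, and Section 4 concludes. The proofs are in the appendices.

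## 2 The model

We consider fermions $\eta_j$, $j\in\mathbb Z$, evolving with

$$
H_0=\int_{-\pi}^{\pi}dk\,\omega(k)\,\eta^\dagger(k)\eta(k)=\sum_{j,l}\omega_{j-l}\,\eta_j^\dagger\eta_l .\tag{6}
$$

Here $\eta(k)=(2\pi)^{-1/2}\sum_je^{-ikj}\eta_j$, the dispersion $\omega$ is periodic and real analytic, and $v=\omega'$. We write $\eta^\dagger(f)=\sum_jf_j\eta_j^\dagger$ for $f\in\ell^2(\mathbb Z)$. The letters $C,c$ denote positive constants that may change from line to line.

A state $\langle\cdot\rangle$ is *even* if it vanishes on odd monomials. It is *homogeneous* if it is even and invariant under translation by some period $\nu\ge1$. We let $\epsilon\in(0,1]$ be any number such that

$$
\langle\eta^\dagger(f)\eta(f)\rangle\le\epsilon\|f\|^2\quad\text{for all }f.\tag{7}
$$

The choice $\epsilon=1$ is always allowed.

For a finite-rank projector $P$ on $\ell^2(\mathbb Z)$, let $S(P)$ be the von Neumann entropy of the modes in its range. In even states, mutually orthogonal sets of modes obey strong subadditivity and the Araki–Lieb inequality [16].

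Our main example is the quench of Ref. [12], in which $\gamma$ is switched off in

$$
H=-\frac12\sum_j\big(\sigma^x_j\sigma^x_{j+1}+h\sigma^z_j\big)-\gamma\sum_j\Big(\frac{C_1}{4}\sigma^z_j\sigma^z_{j+1}+C_2\sigma^z_j+C_3\sigma^x_j\sigma^x_{j+1}+C_4\sigma^y_j\sigma^y_{j+1}\Big),\tag{8}
$$

with $|h|\neq1$. Write the Jordan–Wigner fermions as $c_j=(\mathsf a_j+i\mathsf b_j)/2$, with Majorana operators $\mathsf a_j,\mathsf b_j$. At $\gamma=0$ the Hamiltonian is $\frac i2\sum_j\mathsf a_j(h\mathsf b_j-\mathsf b_{j-1})$.

Let $O$ be the real orthogonal convolution with symbol $(h-e^{-ik})/\omega(k)$, where $\omega(k)=|h-e^{-ik}|$. Its kernel decays exponentially, and $\eta_j=(\mathsf a_j+i(O\mathsf b)_j)/2$ brings the free Hamiltonian to the form (6).

Appendix A shows that the entropies of the spins and of the $\eta$ fermions in $\lambda A$ differ by $O(1)$, uniformly in $\lambda$ and in the state. They therefore have the same scaling part, and we work with the fermions.

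### 2.1 The multiplets in the pre-quench state

For the weak-coupling results we assume $\omega_{\min}=\min_k\omega(k)>0$ and take $H=H_0+\gamma V$. Here $V$ is a Hermitian, translation-invariant, even, normal-ordered polynomial of degree at most $n_0$. It has no constant term, and its coefficients decay exponentially with the diameter of the monomial. Equation (8) is of this type with $n_0=4$.

By a *ground state* we mean any translation-invariant even state that minimizes the energy density. Uniqueness is not assumed. Translation-invariant symmetry-broken spin states are included through their restriction to parity-even observables.

Write the part of $V$ that contains only creation operators as

$$
V_+=\sum_{n\ \mathrm{even}}\frac1{n!}\int d^nk\;\delta\Big(\sum_ik_i\Big)\,\mathcal H_{n,0}(k_1,\dots,k_n)\,\eta^\dagger(k_1)\cdots\eta^\dagger(k_n),\tag{9}
$$

with antisymmetric kernels and $2\pi$-periodic delta functions. Let $\mathcal K$ be the same expression with $\mathcal H_{n,0}$ replaced by

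$$
\kappa_n(k_1,\dots,k_n)=-\frac{\mathcal H_{n,0}(k_1,\dots,k_n)}{\omega(k_1)+\dots+\omega(k_n)}.\tag{10}
$$

Then $[H_0,\mathcal K]=-V_+$. Since $\kappa_n$ is analytic, the real-space coefficients of $\mathcal K$ decay exponentially.

References [12,17] represent the ground state as a generalized squeezed state, whose exponent is $\gamma\mathcal K$ at first order. Formally, $e^{\gamma\mathcal K}|0\rangle$ is annihilated by $\eta_j-\gamma[\eta_j,\mathcal K]$. We do not assume this representation. We need only the following local version, proved in Appendix C.

**Proposition 1.** *Let $|\gamma|\le1$, and let $\Psi$ be the vector representing a ground state of $H$ in its GNS Hilbert space. Then*

$$
\|\eta(f)\Psi\|\le C|\gamma|\,\|f\|,\qquad\big\|(\eta_j-\gamma[\eta_j,\mathcal K])\Psi\big\|\le C\gamma^2,\tag{11}
$$

*where $C$ depends only on $\omega$ and $V$.*

In particular, Eq. (7) holds with $\epsilon=O(\gamma^2)$.

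## 3 The quasi-particle picture for the von Neumann entropy

### 3.1 Arbitrary homogeneous states

Take a cell $[1,\ell]$, where $\ell\ge2$ is always a multiple of $\nu$. Its plane waves are $e_k(j)=\ell^{-1/2}e^{ikj}\chi_{[1,\ell]}(j)$, with $k\in2\pi\mathbb Z/\ell$ in the Brillouin zone. For a set of momenta $\mathcal A$ with complement $\mathcal B$, define

$$
P_\ell(\mathcal A)=\sum_{k\in\mathcal A}|e_k\rangle\langle e_k|,\qquad s(\mathcal A)=\lim_{\ell\to\infty}\ell^{-1}S(P_\ell(\mathcal A)).\tag{12}
$$

These entropies refer to the initial state. Let $S_\ell$ be the entropy of the whole cell. By subadditivity, $S_\ell/\ell$ converges to its infimum $\bar s$. Hence $\Delta_\ell=S_\ell/\ell-\bar s$ is nonnegative and tends to zero.

**Theorem 1.** *Let the initial state be homogeneous.*

*(i) If $\mathcal A$ is a union of at most $m$ arcs, the limit (12) exists, and with a universal constant $C$*

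$$
\big|s(\mathcal A)-\ell^{-1}S(P_\ell(\mathcal A))\big|\le\Delta_\ell+C\,\epsilon\log\frac{e^2}{\epsilon}\,\sqrt{\frac{m\log\ell}{\ell}}.\tag{13}
$$

*(ii) For every $A$ and $t\ge0$, the limit (1) exists and equals*

$$
\boxed{\ \mathcal S_A(t)=\int dx\;s(\mathcal A_{x,t}).\ }\tag{14}
$$

*Moreover, for $\ell\le\lambda$ and a constant $C$ depending only on $A$, $t$ and $\omega$,*

$$
\big|\lambda^{-1}S_{\lambda A}(\lambda t)-\mathcal S_A(t)\big|\le C\big(\Delta_\ell+\ell^{-1/4}+\sqrt{\ell/\lambda}\big).\tag{15}
$$

If $S_\ell=O(\log\ell)$, the choice $\ell\simeq\lambda^{2/3}$ bounds the error by $O(\lambda^{-1/6})$.

The proof, in Appendix B, justifies the two assumptions of the ansatz separately. Classical trajectories can be used because $S(P)$ is Lipschitz in the trace norm of the *one-particle* projector $P$, even in non-Gaussian states. Different cells contribute additively because the correlations among selected modes cannot exceed those among the whole cells.

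As a check, consider a Gaussian pair state with exponentially decaying correlations. Its covariance matrix in a cell is circulant up to boundary terms, so it couples only $k$ and $-k$. Thus $s(\mathcal A)=\int\frac{dk}{2\pi}\chi_{\mathcal A}(k)\chi_{\mathcal B}(-k)\varphi(n(k))$, and Eq. (14) reduces to Eq. (2).

For other states, the growth rate predicted by the pair formula survives as a bound.

**Corollary 1.** *Let the initial state be even and translation invariant, with $\bar s=0$. For $t(v_{\max}-v_{\min})\le L$, the growth is exactly linear, $\mathcal S_{[0,L]}(t)=2\sigma t$, and*

$$
\sigma=\int d\xi\;s(\{k:v(k)>\xi\})\ \le\ \sigma_{\rm pair}:=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,|v(k)|\,\varphi(n(k)).\tag{16}
$$

In this generality, Theorem 1 has no analogue for a Rényi index $N\neq1$. Take the Ising dispersion and an equal mixture of the two stationary Gaussian states with $n=\frac12\chi_{\{\pm v>0\}}$. The components have Rényi densities $s_\pm(\mathcal A)=\frac{\log2}{2\pi}|\mathcal A\cap\{\pm v>0\}|$.

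For the mixture, $\mathrm{Tr}\rho^N$ is within a constant factor of the larger of its two component values. Its Rényi density is therefore $\min s_\pm$ for $N>1$ and $\max s_\pm$ for $0<N<1$. By stationarity, the true scaling entropy of $[0,L]$ is $\frac L2\log2$, which equals $\int dx\,s_\pm(\mathcal A_{x,t})$ for either sign. For $t>0$ the two integrands differ, so integrating their minimum or maximum gives the wrong answer.

### 3.2 Weakly interacting ground states

A multiplet split between $\mathcal A$ and $\mathcal B$ leaves total momentum $q$ in $\mathcal A$ and $-q$ in $\mathcal B$. Let $\mathfrak h_j(\mathcal A,q)$ be the Hilbert space of antisymmetric functions of $k_1,\dots,k_j\in\mathcal A$, with measure $\frac{d^jk}{j!}\delta(\sum_ik_i-q)$. Define an operator

$$
T_{\mathcal A}(q):\ \bigoplus_{l\ge1}\mathfrak h_l(\mathcal B,-q)\to\bigoplus_{j\ge1}\mathfrak h_j(\mathcal A,q)
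$$

by

$$
(T_{\mathcal A}(q)\phi)_j(k)=\sum_{l\ge1}\int_{\mathcal B^l}\frac{d^lk'}{l!}\,\delta\Big(q+\sum_ik_i'\Big)\,\kappa_{j+l}(k,k')\,\phi_l(k').\tag{17}
$$

Set $R_{\mathcal A}(q)=T_{\mathcal A}(q)T_{\mathcal A}(q)^\dagger$ and $g(r)=r(1-\log r)$.

**Theorem 2.** *For the ground states of Section 2.1, as $\gamma\to0$,*

$$
\boxed{\ \mathcal S_A(t)=\int dx\int_{-\pi}^{\pi}\frac{dq}{2\pi}\;\mathrm{Tr}\,g\big(\gamma^2R_{\mathcal A_{x,t}}(q)\big)+o(\gamma^2).\ }\tag{18}
$$

*The same formula without the $x$ integral gives $s(\mathcal A)$ for every finite union of arcs $\mathcal A$.*

The proof is in Appendix D. Equation (18) is the entropy of a dilute gas whose particles are the fragments of multiplets lying in $\mathcal A$. Each fragment has a momentum $q$ and an internal state, which is an eigenvector of $R_{\mathcal A}(q)$.

The coefficient of $\gamma^2\log(1/\gamma^2)$ in $s(\mathcal A)$ counts the split multiplets:

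$$
\mu(\mathcal A)=\int\frac{dq}{2\pi}\mathrm{Tr}R_{\mathcal A}(q)=\sum_n\int\frac{d^nk}{2\pi\,n!}\,\delta\Big(\sum_ik_i\Big)|\kappa_n|^2\Big[1-\prod_i\chi_{\mathcal A}(k_i)-\prod_i\chi_{\mathcal B}(k_i)\Big].\tag{19}
$$

This is the coefficient found for the Rényi entropies in Ref. [12].

The origin of the pole in Eq. (4) is now visible. To leading order, the reduced density matrix in a cell has the eigenvalues of a matrix $\gamma^2R$, together with one eigenvalue $1-\gamma^2\mathrm{Tr}R$ (Lemma 2). Its Rényi entropy therefore behaves as $(N\gamma^2\mathrm{Tr}R-\gamma^{2N}\mathrm{Tr}R^N)/(N-1)$. The second term is negligible at fixed $N>1$, but it cancels the pole at $N=1$.

**The spin chain (8).** For arbitrary couplings $C_i$, only $\kappa_2$ and $\kappa_4$ are present. The operator (17) splits into even and odd fragments. The even block $M_{\mathcal A}(q)$ has kernel $\kappa_4(k,q-k,k',-q-k')$ and acts on functions of one variable.

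The odd block has rank at most two. Define

$$
w=\chi_{\mathcal A}(q)\chi_{\mathcal B}(-q)|\kappa_2(q,-q)|^2,\qquad u_{\mathcal A}(q)=\chi_{\mathcal A}(q)\int_{\mathcal B^3}\frac{d^3k}{3!}\,\delta\Big(q+\sum_ik_i\Big)|\kappa_4(q,k)|^2,\tag{20}
$$

and write $u=u_{\mathcal A}(q)$, $u'=u_{\mathcal B}(-q)$. In suitable orthonormal bases, the odd block is $\begin{pmatrix}\sqrt w&\sqrt u\\ \sqrt{u'}&0\end{pmatrix}$. Its squared singular values are

$$
r_\pm=\tfrac12\Big[w+u+u'\pm\sqrt{(w+u+u')^2-4uu'}\Big].\tag{21}
$$

Therefore

$$
s(\mathcal A)=\int\frac{dq}{2\pi}\Big[g(\gamma^2r_+)+g(\gamma^2r_-)+\mathrm{Tr}\,g\big(\gamma^2M_{\mathcal A}M_{\mathcal A}^\dagger\big)\Big]+o(\gamma^2).\tag{22}
$$

For the couplings selected in Ref. [12], $\kappa_2=0$ and $\{r_+,r_-\}=\{u,u'\}$.

In general $r_+\ge w+\max(u,u')$. If $w>0$ and $u+u'>0$, strict concavity gives

$$
g(\gamma^2r_+)+g(\gamma^2r_-)<g(\gamma^2w)+g(\gamma^2u)+g(\gamma^2u').
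$$

Pairs and quadruplets thus contribute *subadditively* at order $\gamma^2$, whereas they add in Eq. (19). The reason is that a lone particle in $\mathcal B$ leaves $\mathcal A$ in a coherent superposition of one and three particles.

**Corollary 2.** *For $t(v_{\max}-v_{\min})\le L$, Eq. (5) holds with*

$$
\begin{aligned}
F&=\sum_n\int\frac{d^nk}{2\pi\,n!}\,\delta\Big(\sum_ik_i\Big)|\kappa_n|^2\Big[\max_iv(k_i)-\min_iv(k_i)\Big],\\
G&=F-\int d\xi\int\frac{dq}{2\pi}\,\mathrm{Tr}\big[R_{\{v>\xi\}}(q)\log R_{\{v>\xi\}}(q)\big].
\end{aligned}\tag{23}
$$

*If $v\not\equiv0$ and $\kappa_n\not\equiv0$ for some $n\ge4$, then $\sigma_{\rm pair}$ exceeds the true rate already at order $\gamma^2\log(1/\gamma^2)$.*

*Proof.* In this time window, every nontrivial $\mathcal A_{x,t}$ has the form $\{v\ge\xi\}$ or $\{v\le\xi\}$, with $|dx|=t\,d\xi$. The two families contribute equally to Eq. (18), because $T_{\mathcal B}(-q)$ and $T_{\mathcal A}(q)$ have the same singular values. A multiplet is split when $\xi$ lies between its extreme velocities. This gives Eq. (23).

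By Eq. (11), $n(k)/\gamma^2$ is uniformly bounded, and its Fourier coefficients converge to those of $\sum_n\int\frac{d^{n-1}k'}{(n-1)!}\delta(k+\sum_ik_i')|\kappa_n(k,k')|^2$. Hence $\sigma_{\rm pair}=\gamma^2\log(1/\gamma^2)[F_{\rm pair}+o(1)]$, where $F_{\rm pair}$ is $F$ with the bracket replaced by $\sum_i|v(k_i)|$. This sum is never smaller than the bracket, and for $n\ge4$ it is larger almost everywhere. ∎

## 4 Conclusions

We have shown that, under the free dynamics (6), the quasi-particle picture for the von Neumann entropy needs only the homogeneity of the initial state. Its input is the momentum-space entropy density $s(\mathcal A)$. Equation (13) determines this input from a finite block of the initial state, with a controlled error at any coupling. For weakly interacting gapped ground states we have computed it through order $\gamma^2$, which answers the question raised in Ref. [12].

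Several problems remain. We have not proved the Rényi prediction (4) in the scaling limit, and the example in Section 3.1 shows that a proof must use more than homogeneity. The rate in Eq. (15) is unlikely to be optimal, and we have not identified the next term in Eq. (18). Finally, our argument uses the linear evolution of the modes, so interacting integrable dynamics will need a different method.

## A The entropy under a change of modes

**Lemma 1.** *In an even state satisfying Eq. (7), any two finite-rank projectors obey*

$$
|S(P)-S(Q)|\le13\,\epsilon\log\frac{e^2}{\epsilon}\;\|P-Q\|_1.\tag{A1}
$$

For $\epsilon=1$, a bound of this form follows from the known bounds on entangling rates [18]. The dependence on $\epsilon$ is what Theorem 2 needs. We obtain it using the Nussbaum–Szkoła distribution [19], whose exponential moments also underlie the entropy-variance bounds of Ref. [20].

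*Proof.* Put $\Lambda=\log(e^2/\epsilon)\ge2$.

**Reduction to two modes.** The span of the two ranges decomposes into orthogonal blocks of dimension one or two, invariant under both $P$ and $Q$. We change $P$ into $Q$ one block at a time.

A one-dimensional block on which the projectors differ contributes $1$ to $\|P-Q\|_1$. By subadditivity and the Araki–Lieb inequality, adding or removing this mode changes the entropy by at most its own entropy. That is at most $\epsilon\log(e/\epsilon)$.

In a two-dimensional block, the ranges are lines at an angle $\theta_0<\pi/2$. The block contributes $2\sin\theta_0\ge\theta_0$ to the trace norm. It therefore suffices to prove $|dS/d\theta|\le13\epsilon\Lambda$ when a mode $a$ of the subsystem is rotated towards an outside mode $b$.

**The rate of change.** Let $E$ denote the other modes of the subsystem. Represent $E,a,b$ as tensor factors by a Jordan–Wigner transformation in this order, and let $\varrho$ be their density matrix. We may assume $\varrho>0$: mix in a small amount of the Gaussian state with all occupations $\epsilon/2$, and use continuity at the end.

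Set $\rho=\mathrm{Tr}_b\,\varrho$ and $\tau=\rho_E\otimes1_a$. The rotation is generated by $J=a^\dagger b-b^\dagger a$, which commutes with $\tau$. By the Cauchy–Schwarz inequality,

$$
\Big|\frac{dS}{d\theta}\Big|=\big|\mathrm{Tr}\,[J,\varrho](\log\rho-\log\tau)\big|\le2\langle J^\dagger J\rangle^{1/2}\big[\mathrm{Tr}\,\rho(\log\rho-\log\tau)^2\big]^{1/2}.\tag{A2}
$$

Here $\langle J^\dagger J\rangle\le\langle a^\dagger a+b^\dagger b\rangle\le2\epsilon$.

**Moment bounds.** Write $\rho=\sum_ip_i|i\rangle\langle i|$ and $\tau=\sum_jq_j|j\rangle\langle j|$, choosing each $|j\rangle$ to be an eigenvector of $\Pi=1-a^\dagger a$. Give the pair $(i,j)$ probability $p_i|\langle i|j\rangle|^2$, and let $X=\log(p_i/q_j)$. The last trace in Eq. (A2) equals $\mathbb E X^2$.

Averaging $\rho$ over the four Pauli conjugations of $a$ gives $\tau/2$, so $\rho\le2\tau$. Consequently,

$$
\mathbb E\,e^{-X}=\mathrm{Tr}\,\tau=2,\qquad\mathbb E\,e^{X}=\mathrm{Tr}\,\rho\tau^{-1}\rho\le2.
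$$

Now let $Y=\min\{1,(1-e^{-X/2})^2\}$. The pairs with $\Pi|j\rangle=0$ have total probability at most $\epsilon$. The other pairs contribute to $\mathbb EY$ at most

$$
\|(\rho^{1/2}-\tau^{1/2})\Pi\|_2^2\le2-2\,\mathrm{Tr}\,\rho^{1/2}(\tau\Pi)^{1/2}\le2-2\|\Pi\rho^{1/2}\Pi\|_2^2\le4\epsilon.
$$

The second inequality uses $\tau\Pi\ge\Pi\rho\Pi\ge(\Pi\rho^{1/2}\Pi)^2$ and operator monotonicity of the square root. The third uses $\|(1-\Pi)\rho^{1/2}\|_2^2\le\epsilon$. Thus $\mathbb EY\le5\epsilon$.

**Conclusion.** If $|X|\le\Lambda$, concavity gives $Y^{1/2}\ge1-e^{-|X|/2}\ge|X|/(2\Lambda)$. If $|X|\ge\Lambda$, then $X^2\le\Lambda^2e^{-\Lambda}e^{|X|}$. Hence

$$
\mathbb EX^2\le20\epsilon\Lambda^2+4\Lambda^2e^{-\Lambda}\le21\epsilon\Lambda^2.
$$

Equation (A2) gives $|dS/d\theta|\le2\sqrt{42}\,\epsilon\Lambda\le13\epsilon\Lambda$. ∎

**From spins to $\eta$ fermions.** Suppose $A$ has $r$ intervals. Dephasing the parity of each interval raises the entropy by an amount between $0$ and $r\log2$. After dephasing, the spin and $c$-fermion density matrices coincide, because the Jordan–Wigner strings cancel in operators that are even in each interval. Their entropies therefore differ by at most $r\log2$.

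To compare the $c$ and $\eta$ fermions, repeat the proof of Lemma 1 for two real spaces of Majorana operators with the same even dimension. Each step rotates an inside Majorana operator towards an outside one. Complete the first to a mode $a$ inside the subsystem and the second to a mode $b$ outside it. Equation (A2) then applies with $\|J\|=1/2$, and the bound on $\mathbb EX^2$ applies with $\epsilon=1$.

The entropy difference is therefore at most $C\|O\chi_{\lambda A}O^{\mathsf T}-\chi_{\lambda A}\|_1=C\|[O,\chi_{\lambda A}]\|_1$. This is $O(r)$, since the kernel of $O$ decays exponentially.

## B The proof of the quasi-particle picture

**Additivity over cells.** Let $Q_1,\dots,Q_n$ be projectors supported in $n$ consecutive cells of length $\ell$, one in each. Then

$$
0\le\sum_{i=1}^nS(Q_i)-S\Big(\sum_{i=1}^nQ_i\Big)\le nS_\ell-S_{n\ell}\le n\ell\,\Delta_\ell.\tag{B1}
$$

Indeed, the first difference is the sum over $i$ of the mutual informations between $Q_i$ and $Q_1+\dots+Q_{i-1}$. By strong subadditivity, each term can only increase when the subsystems are enlarged to whole cells. The last step uses $S_{n\ell}\ge n\ell\bar s$.

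**Localization in momentum.** The momentum distribution of $e_k$ is the Fejér kernel

$$
\frac{\sin^2(\ell(q-k)/2)}{2\pi\ell\sin^2((q-k)/2)}\le\frac{C}{\ell\,|q-k|^2},\tag{B2}
$$

where distances are measured on the circle. Regard $\chi_{\mathcal A}$ as a Fourier multiplier on $\ell^2(\mathbb Z)$. Changing basis within the cell gives

$$
\sum_{j=1}^{\ell}\big\|(P_\ell(\mathcal A)-\chi_{\mathcal A})|j\rangle\big\|^2=\sum_k\big\|(\chi_{\mathcal A}(k)-\chi_{\mathcal A})e_k\big\|^2\le\sum_k\min\Big\{1,\frac{C}{\ell\,\mathrm{dist}(k,\partial\mathcal A)}\Big\}\le Cm\log\ell.\tag{B3}
$$

**Proof of Theorem 1(i).** Let $Q$ be the sum of the translates of $P_\ell(\mathcal A)$ to the $n$ cells of $[1,n\ell]$. Compare both $Q$ and $P_{n\ell}(\mathcal A)$ with $\chi_{\mathcal A}$, using Eq. (B3). Since $\log(n\ell)\le n\log\ell$,

$$
\|P_{n\ell}(\mathcal A)-Q\|_1\le\sqrt{n\ell}\,\|P_{n\ell}(\mathcal A)-Q\|_2\le Cn\sqrt{m\ell\log\ell}.
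$$

Write $s_\ell=S(P_\ell(\mathcal A))/\ell$. Lemma 1 and Eq. (B1) bound $|s_{n\ell}-s_\ell|$ by the right-hand side of Eq. (13), uniformly in $n$. Comparing $s_\ell$ and $s_{\ell'}$ through $s_{\ell\ell'}$ shows that the sequence is Cauchy. Letting $n\to\infty$ gives Eq. (13). ∎

**Proof of Theorem 1(ii).** Let $\hat x$ be the one-particle position operator, and set

$$
\hat y=e^{i\lambda t\omega}\,\hat x\,e^{-i\lambda t\omega}=\hat x+\lambda t\,v(\hat k).
$$

In the Heisenberg picture, $S_{\lambda A}(\lambda t)=S(P)$ exactly, with $P=\chi_{\lambda A}(\hat y)$.

Let $e_{z,k}$ be the translate of $e_k$ by $z\ell$, $z\in\mathbb Z$. These vectors form an orthonormal basis. Assign to each the classical position $y_{z,k}=z\ell+\lambda tv(k)$, and let $Q$ project onto those with $y_{z,k}\in\lambda A$.

Since $v$ is Lipschitz, Eq. (B2) gives

$$
\|(\hat y-y_{z,k})e_{z,k}\|\le W:=\ell+C\lambda t\,\ell^{-1/2}.
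$$

By Chebyshev's inequality,

$$
\|P-Q\|_2^2=\sum_{z,k}\|(P-Q)e_{z,k}\|^2\le\sum_{z,k}\min\Big\{1,\frac{W^2}{\mathrm{dist}(y_{z,k},\lambda\partial A)^2}\Big\}\le CW.
$$

In the last step, each of the $\ell$ momenta contributes $O(W/\ell)$, because the positions $y_{z,k}$ have spacing $\ell\le W$. Both projectors have rank $O(\lambda)$. Lemma 1 with $\epsilon=1$ therefore yields

$$
|S(P)-S(Q)|\le C\sqrt{\lambda W}\le C\lambda\big(\ell^{-1/4}+\sqrt{\ell/\lambda}\big).\tag{B4}
$$

The projector $Q$ is supported in $O(\lambda/\ell)$ consecutive cells. In cell $z$ it is the translate of $P_\ell(\mathcal A_{z\ell/\lambda,t})$. Since $v$ is analytic, it has finitely many monotone pieces, so the number of arcs of $\mathcal A_{x,t}$ is bounded uniformly in $x$. Equations (B1) and (13) give

$$
\lambda^{-1}S(Q)=\frac\ell\lambda\sum_zs(\mathcal A_{z\ell/\lambda,t})+O\Big(\Delta_\ell+\sqrt{\log\ell/\ell}\Big).\tag{B5}
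$$

Finally, one mode changes an entropy by at most $\log2$. Hence

$$
|s(\mathcal A)-s(\mathcal A')|\le\log2\int\frac{dk}{2\pi}|\chi_{\mathcal A}-\chi_{\mathcal A'}|.
$$

For each $k$, the function $x\mapsto\chi_A(x+tv(k))$ has at most $|\partial A|$ jumps. Thus $x\mapsto s(\mathcal A_{x,t})$ has bounded variation and compact support. The Riemann sum in Eq. (B5) differs from the integral by $O(\ell/\lambda)$.

Together with Eq. (B4), this proves the bound (15) with the integral (14) in place of $\mathcal S_A(t)$. Taking $\lambda\to\infty$ and then $\ell\to\infty$ completes the proof. ∎

**Proof of Corollary 1.** When $\bar s=0$, the Araki–Lieb inequality gives $s(\mathcal A)=s(\mathcal B)$. For $t(v_{\max}-v_{\min})\le L$, at most one of the two constraints $0\le x+tv(k)\le L$ is active at each $x$. The two endpoints then contribute $\sigma t$ each to Eq. (14).

For an arc $I$, Eq. (B3) shows that the mean occupation of the modes of $P_\ell(I)$ converges to the average $\bar n_I$ of $n(k)$ over $I$. Subadditivity and concavity give $s(I)\le\frac{|I|}{2\pi}\varphi(\bar n_I)$. Partition $\mathcal A$ into arcs and refine the partition. By Lebesgue differentiation and dominated convergence,

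$$
s(\mathcal A)\le\int_{\mathcal A}\frac{dk}{2\pi}\varphi(n(k)).
$$

Apply this to $\{v>\xi\}$ for $\xi>0$ and to its complement for $\xi<0$. Integration over $\xi$ gives Eq. (16). ∎

## C The estimates for the pre-quench state

A ground state satisfies

$$
\mathrm{Re}\,\langle Z^\dagger[H,Z]\rangle\ge0.\tag{C1}
$$

This is standard for spin systems [21]. We need it for odd $Z$, so we give the argument.

Let $Z$ be local and odd. For small $\alpha>0$, define the unital completely positive map

$$
\Phi(X)=\alpha Z^\dagger XZ+(1-\alpha Z^\dagger Z)^{1/2}X(1-\alpha Z^\dagger Z)^{1/2}.
$$

It preserves parity and fixes every even observable supported away from $Z$. Apply its translates at the points of $M\mathbb Z$, and average the resulting state over translations. The energy density changes by

$$
M^{-1}\big[\alpha\,\mathrm{Re}\langle Z^\dagger[H,Z]\rangle+O(\alpha^2)+o_M(1)\big].
$$

The last error comes from terms of $H$ that meet two translates of $Z$. The change must be nonnegative, so taking $M\to\infty$ and then $\alpha\to0$ proves Eq. (C1). By continuity, it extends to odd polynomials of bounded degree with summable coefficients.

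**The first bound of Proposition 1.** The operators $B_j=[\eta_j,V]$ are odd and exponentially localized. Odd monomials with disjoint supports anticommute, so $\|\{B_j^\dagger,B_l\}\|\le Ce^{-c|j-l|}$. For $B(f)=[\eta(f),V]$, it follows that

$$
\|B(f)\|^2\le\|\{B(f)^\dagger,B(f)\}\|\le C\|f\|^2.
$$

Now $[H,\eta(f)]=-\eta(\omega f)-\gamma B(f)$. The two-point function is positive and diagonal in momentum, so Eq. (C1) gives

$$
\omega_{\min}\|\eta(f)\Psi\|^2\le\langle\eta^\dagger(f)\eta(\omega f)\rangle\le C|\gamma|\,\|f\|\,\|\eta(f)\Psi\|.
$$

This proves the bound for finitely supported $f$, and hence for all $f$.

**The second bound.** Set $D_j=[\eta_j,\mathcal K]$ and $\zeta_j=\eta_j-\gamma D_j$. The Jacobi identity and $[H_0,\mathcal K]=-V_+$ give

$$
[H,\zeta_j]=-\sum_l\omega_{j-l}\zeta_l-\gamma[\eta_j,V-V_+]-\gamma^2[V,D_j].
$$

Every monomial of $[\eta_j,V-V_+]$ ends in an annihilation operator. By the first bound, the last two terms therefore map $\Psi$ to a vector of norm $O(\gamma^2)$.

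By translation invariance, $\langle\zeta_j^\dagger\zeta_l\rangle$ is the Fourier transform of a positive measure. Equation (C1) gives

$$
\omega_{\min}\|\zeta_j\Psi\|^2\le\sum_l\omega_{j-l}\langle\zeta_j^\dagger\zeta_l\rangle\le C\gamma^2\|\zeta_j\Psi\|.\qquad∎
$$

## D The weak-coupling expansion of the entropy

Throughout this appendix we choose

$$
\ell=\big\lceil\log^3(1/|\gamma|)\big\rceil.\tag{D1}
$$

A cell of this size rarely contains a multiplet, so it can be treated perturbatively. The factor $\epsilon$ in Eq. (13) ensures that it is nevertheless large enough to determine $s(\mathcal A)$. We write $O^*(\gamma^r)$ for a quantity bounded by $|\gamma|^r$ times a fixed power of $\log(1/|\gamma|)$.

### D.1 The spectrum of a cell

For a finite set of sites $X$, let $\eta_X^\dagger$ be the ordered product of its creation operators, $\eta_X$ the adjoint, and $|X\rangle=\eta_X^\dagger|0\rangle$. Define

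$$
K(X,Y)=\langle0|\eta_Y\eta_X\mathcal K|0\rangle.
$$

This kernel is translation invariant and decays exponentially with the diameter of $X\cup Y$. It vanishes when $|X|+|Y|>n_0$.

On the span of the $|X\rangle$ with $1\le|X|\le n_0$, it defines the operator

$$
K=\sum_{X:\,\min X=0}\ \sum_{Y\neq\emptyset}K(X,Y)\sum_{z\in\mathbb Z}|X+z\rangle\langle Y+z|.\tag{D2}
$$

This is an absolutely convergent sum of partial isometries, each of rank one at fixed total momentum $q$. Hence $K$ is bounded, and its fibres $K(q)$ have uniformly bounded trace norm. In particular, the traces in Theorem 2 are finite.

Let $\Gamma(P)$ act as $P$ on every particle, and set

$$
T_P=\Gamma(P)\,K\,\Gamma(1-P)^{\mathsf T},\qquad R_P=T_PT_P^\dagger.
$$

**Lemma 2.** *Uniformly over projectors $P$ supported in $[1,\ell]$,*

$$
S(P)=\mathrm{Tr}\,g(\gamma^2R_P)+O^*(\gamma^3).\tag{D3}
$$

For a fixed finite system, this is the perturbative formula of Ref. [13]. Here the complement is infinite and the subsystem grows as $\gamma\to0$.

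*Proof.* For $X\ne\emptyset$, let $D_X=\sum_YK(X,Y)\eta_Y^\dagger$, where the sum includes $Y=\emptyset$. For $1\le|X|\le n_0+1$,

$$
\eta_X\Psi=\gamma D_X\Psi+O(\gamma^2).\tag{D4}
$$

For $|X|=1$ this is Eq. (11). Each further annihilation operator either contracts with $D_X$, giving the next such operator, or reaches $\Psi$ and costs another factor $O(\gamma)$.

Choose orthonormal modes $b_1,\dots,b_d$ spanning the range of $P$, and label their occupation states by subsets $I$. For $1\le|I|\le n_0+1$, the operator $b_I$ is a combination of at most $\ell^{n_0+1}$ operators $\eta_X$, with coefficients bounded by one. Hence $b_I\Psi=\gamma D_I\Psi+O^*(\gamma^2)$, where $D_I$ is the same combination of the $D_X$.

Let $\rho$ be the reduced density matrix, and $\tilde\rho$ its principal submatrix with $|I|\le n_0$. Since $D_I=0$ for $|I|=n_0+1$,

$$
1-\mathrm{Tr}\,\tilde\rho\le\sum_{|I|=n_0+1}\|b_I\Psi\|^2=O^*(\gamma^4).
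$$

By eigenvalue interlacing, the ordered spectra of $\rho$ and $\tilde\rho$, padded with zeros, have $\ell^1$ distance $1-\mathrm{Tr}\,\tilde\rho$. The dimension of $\tilde\rho$ is $O^*(1)$.

Let $\Pi=\prod_i(1-b_i^\dagger b_i)$. Then $\rho_{IJ}=\langle\Pi b_J\Psi|\Pi b_I\Psi\rangle$, and Eq. (11) gives $\Pi\Psi=\Psi+O^*(\gamma)$.

Since $\Pi b_i^\dagger=0$, we have $\Pi D_I=D_I'\Pi$, where $D_I'$ is obtained by replacing each $\eta^\dagger(f)$ with $\eta^\dagger((1-P)f)$. Thus

$$
\Pi b_I\Psi=\gamma D_I'\Psi+O^*(\gamma^2)\qquad(I\neq\emptyset).
$$

The coefficients of $D_I'$ have absolute sum $O^*(1)$. By Eq. (11), every nonconstant normal-ordered monomial has expectation $O(\gamma)$. We may therefore evaluate $\langle D_I'\rangle$ and $\langle D_J'^\dagger D_I'\rangle$ in the vacuum, at a cost $O^*(\gamma)$. With $c_I$ the constant term of $D_I$, this gives

$$
\rho_{\emptyset\emptyset}=1+O^*(\gamma),\qquad\rho_{I\emptyset}=\gamma c_I+O^*(\gamma^2),\qquad\rho_{IJ}=\gamma^2\big[c_I\bar c_J+(R_P)_{IJ}\big]+O^*(\gamma^3).
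$$

The Schur complement of the vacuum entry is therefore $\Sigma=\gamma^2R_P+O^*(\gamma^3)$. We can write

$$
\tilde\rho=U(\rho_{\emptyset\emptyset}\oplus\Sigma)U^\dagger,
$$

with a triangular matrix $U=1+O^*(\gamma)$. By the min–max principle, this congruence multiplies each ordered eigenvalue by $1+O^*(\gamma)$.

All eigenvalues of $\rho$ except the largest thus agree with those of $\gamma^2R_P$, with total error $O^*(\gamma^3)$. Normalization fixes the largest to be $1-\gamma^2\mathrm{Tr}R_P+O^*(\gamma^3)$.

The Fannes–Audenaert inequality [22] bounds the entropy difference of two distributions on $2^d$ points by $\delta\,d\log2+\varphi(\delta)$, where $\delta$ is half their $\ell^1$ distance. Here this is $O^*(\gamma^3)$. Finally, $-(1-r)\log(1-r)=r+O(r^2)$ gives Eq. (D3). ∎

### D.2 The limit of a large cell

**Lemma 3.** *Let $P=P_\ell(\mathcal A)$, where $\mathcal A$ has at most $m$ arcs. Then*

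$$
\big|\ell^{-1}\mathrm{Tr}R_P-\mu(\mathcal A)\big|\le C\sqrt{m\log\ell/\ell},\tag{D5}
$$

$$
\lim_{\ell\to\infty}\ell^{-1}\mathrm{Tr}\,R_P\log R_P=\int\frac{dq}{2\pi}\,\mathrm{Tr}\,R_{\mathcal A}(q)\log R_{\mathcal A}(q).\tag{D6}
$$

*The sequence in Eq. (D6) is bounded uniformly in $\mathcal A$.*

*Proof.* Let $T=\Gamma(\chi_{\mathcal A})K\Gamma(\chi_{\mathcal B})^{\mathsf T}$. Transposition reverses momenta, so the fibre of $T$ at total momentum $q$ is the operator (17).

Let $f(T)$ stand for either $T^\dagger$ or $T^\dagger\log(TT^\dagger)$. These are off-diagonal blocks of the *continuous* functions $x$ and $x\log x^2$ of the bounded self-adjoint operator $\begin{pmatrix}0&T\\T^\dagger&0\end{pmatrix}$.

The operator $f(T_P)$ absorbs the two projectors in $T_P$. By cyclicity of the trace,

$$
\mathrm{Tr}\,T_Pf(T_P)=\sum_{z=1}^{\ell}\ \sum_{X:\,\min X=z}\ \sum_{Y\ne\emptyset}K(X,Y)\langle Y|f(T_P)|X\rangle.\tag{D7}
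$$

In the same way, Eq. (D2) and cyclicity in each fibre give

$$
\int\frac{dq}{2\pi}\mathrm{Tr}\,T_{\mathcal A}(q)f(T_{\mathcal A}(q))=\sum_{X:\,\min X=0}\ \sum_{Y\ne\emptyset}K(X,Y)\langle Y|f(T)|X\rangle.\tag{D8}
$$

Translate $P$ by $-z$, and let both $z$ and $\ell-z$ tend to infinity. Its matrix elements are Riemann sums converging to those of $\chi_{\mathcal A}$. Weak convergence of projectors to a projector is strong convergence. The translates of $T_P$ and $T_P^\dagger$ therefore converge strongly to $T$ and $T^\dagger$.

Their norms are at most $\|K\|$, so polynomial approximation gives strong convergence of the translates of $f(T_P)$ to $f(T)$. Since $K(X,Y)$ is summable at fixed $\min X$, each term $z$ of Eq. (D7) is uniformly bounded and converges to Eq. (D8) in this limit. Averaging over $z$ proves Eq. (D6) and the uniform bound.

For $f(T)=T^\dagger$, replacing the projectors one particle at a time gives

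$$
|\langle Y|T_P^\dagger-T^\dagger|X\rangle|\le\|K\|\sum_{j\in X\cup Y}\|(P-\chi_{\mathcal A})|j\rangle\|.
$$

Insert this into Eq. (D7). By Eq. (B3) and the Cauchy–Schwarz inequality, the sites $j\in[1,\ell]$ contribute at most $C\sqrt{m\ell\log\ell}$. The other sites contribute $O(1)$, by the exponential decay of $K$. This proves Eq. (D5). ∎

### D.3 The proof of Theorem 2

First apply Lemma 2 to the whole cell. The entries of $T_P$ then have $X$ inside the cell and $Y$ outside it, so exponential decay gives $\|T_P\|_1\le C$. Consequently $S_\ell\le C\gamma^2\log(1/|\gamma|)$. With the choice (D1),

$$
\Delta_\ell\le S_\ell/\ell=o(\gamma^2).
$$

By Proposition 1 we may take $\epsilon=C\gamma^2$. The other error in Eq. (13) is then

$$
O\Big(\gamma^2\log(1/|\gamma|)\sqrt{\log\ell/\ell}\Big)=o(\gamma^2).
$$

Combining Eq. (13) with Lemma 2 for $P=P_\ell(\mathcal A)$ gives

$$
s(\mathcal A)=\gamma^2\Big(1+\log\frac1{\gamma^2}\Big)\frac{\mathrm{Tr}R_P}{\ell}-\gamma^2\,\frac{\mathrm{Tr}\,R_P\log R_P}{\ell}+o(\gamma^2).
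$$

By Lemma 3, both traces per site can be replaced by their limits at a cost $o(\gamma^2)$. For the first, the rate in Eq. (D5) compensates for the logarithm. Hence

$$
s(\mathcal A)=\int\frac{dq}{2\pi}\,\mathrm{Tr}\,g\big(\gamma^2R_{\mathcal A}(q)\big)+o(\gamma^2).
$$

The remainder divided by $\gamma^2$ is bounded uniformly over sets with at most $m$ arcs. Since $\mathcal A_{x,t}$ is empty outside a bounded range of $x$, dominated convergence in Eq. (14) gives Eq. (18). ∎

## References

1. P. Calabrese and J. Cardy, J. Stat. Mech. (2005) P04010.
2. M. Fagotti and P. Calabrese, Phys. Rev. A **78**, 010306(R) (2008).
3. N. Schuch, M. M. Wolf, K. G. H. Vollbrecht and J. I. Cirac, *On entropy growth and the hardness of simulating time evolution*, arXiv:0801.2078.
4. V. Alba and P. Calabrese, Proc. Natl. Acad. Sci. USA **114**, 7947 (2017).
5. B. Bertini, K. Klobas, V. Alba, G. Lagnese and P. Calabrese, *Growth of Rényi entropies in interacting integrable models and the breakdown of the quasiparticle picture*, arXiv:2203.17264.
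6. B. Bertini, E. Tartaglia and P. Calabrese, *Entanglement and diagonal entropies after a quench with no pair structure*, arXiv:1802.10589.
7. B. Bertini, M. Fagotti, L. Piroli and P. Calabrese, J. Phys. A **51**, 39LT01 (2018).
8. A. Bastianello and P. Calabrese, *Spreading of entanglement and correlations after a quench with intertwined quasiparticles*, arXiv:1807.10176.
9. F. Caceffo and V. Alba, *Negative tripartite mutual information after quantum quenches in integrable systems*, arXiv:2305.10245.
10. M. Gibbins, A. Jafarizadeh, A. Gammon-Smith and B. Bertini, *Quench dynamics in lattices above one dimension: the free fermionic case*, arXiv:2310.18227.
11. E. Sabadini and V. Alba, *Going beyond the standard quasiparticle picture: Entanglement spreading after quenching from highly entangled states*, arXiv:2611.15409.
12. A. Bastianello and M. Collura, *Entanglement spreading and quasiparticle picture beyond the pair structure*, arXiv:2001.01671.
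13. V. Balasubramanian, M. B. McDermott and M. Van Raamsdonk, Phys. Rev. D **86**, 045014 (2012).
14. T.-C. L. Hsu, M. B. McDermott and M. Van Raamsdonk, *Momentum-space entanglement for interacting fermions at finite density*, arXiv:1210.0054.
15. M. O. Flynn, L.-H. Tang, A. Chandran and C. R. Laumann, *Momentum space entanglement of interacting fermions*, arXiv:2203.08154.
16. H. Araki and H. Moriya, Rev. Math. Phys. **15**, 93 (2003); H. Moriya, J. Math. Phys. **46**, 033508 (2005).
17. A. Bastianello and S. Sotiriadis, Nucl. Phys. B **909**, 1020 (2016).
18. S. Bravyi, Phys. Rev. A **76**, 052319 (2007); K. Van Acoleyen, M. Mariën and F. Verstraete, Phys. Rev. Lett. **111**, 170501 (2013).
19. M. Nussbaum and A. Szkoła, Ann. Statist. **37**, 1040 (2009).
20. F. Dupuis and O. Fawzi, IEEE Trans. Inf. Theory **65**, 7596 (2019).
21. O. Bratteli, A. Kishimoto and D. W. Robinson, Commun. Math. Phys. **64**, 41 (1978).
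22. K. M. R. Audenaert, J. Phys. A **40**, 8127 (2007).
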